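\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rg}{\mathbf{G}_n}
\newcommand{\re}{\mathbf{e}}
\newcommand{\prob}[1]{\mathsf{P}[#1]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Anti-stochastic properties of unlabeled graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph property is \emph{anti-stochastic} if a uniformly random graph is unlikely to have it
and yet, with high probability, acquires it when one suitable edge is added or deleted.
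Kiselev, Kupavskii, Verbitsky, and Zhukovskii proved that an isomorphism invariant property of
this kind can have probability $(2+o(1))/n^2$, the least possible value.
We give a short proof of their theorem. It rests on a union bound and two averaging arguments,
and it needs no information about the degrees of a random graph.
The required covering codes are constructed along the way, so the only result
quoted in the proof is the prime number theorem.
\end{abstract}

\section{Introduction}

Let $N=\binom n2$, and let $\rg$ be uniformly distributed over the $2^N$ graphs with vertex set
$[n]=\{1,\ldots,n\}$. An event holds \emph{with high probability (whp)} if its probability
tends to~1 as $n\to\infty$. Suppose that an adversary inspects $\rg$ and may then \emph{flip}
one pair of vertices, that is, add or delete one edge.
Kiselev, Kupavskii, Verbitsky, and Zhukovskii~\cite{KKVZ} call a graph property $A$
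\emph{anti-stochastic} if
\begin{itemize}
\item $\prob{\rg\in A}=o(1)$, and
\item whp, at most one flip suffices to turn $\rg$ into a graph in $A$.
\end{itemize}
Each graph in $A$ is within one flip of exactly $N+1$ graphs, so the second condition forces
\begin{equation}\label{eq:lower}
\prob{\rg\in A}\ge\frac{1-o(1)}{N+1}=\frac{2-o(1)}{n^2}.
\end{equation}

If $A$ may depend on the vertex labels, this bound is attained by a \emph{covering code},
a subset of $\{0,1\}^N$ that meets every Hamming ball of radius~1. Indeed,
Kabatyanskii and Panchenko~\cite{KP} found such codes of density $(1+o(1))/N$;
see also \cite[Ch.~12]{CHLL}. The main theorem of~\cite{KKVZ} says that
nothing is lost by forbidding $A$ to depend on the labels.

\begin{theorem}[\cite{KKVZ}]\label{thm:main}
Some anti-stochastic property $A$ is invariant under graph isomorphism and satisfies
$\prob{\rg\in A}=(2+o(1))/n^2$.
\end{theorem}

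The proof in~\cite{KKVZ}, the only one known to us, uses residues of vertex degrees to select a large
induced subgraph and to label it canonically. The property requires this subgraph to be
a codeword. One then has to show that the relabeled subgraph is almost uniformly distributed,
that the labeling fails with probability $o(n^{-2})$, and that the adversary's flip seldom
disturbs it. This takes Fourier estimates for the joint distribution of the degrees,
the McKay--Wormald approximation of the degree sequence~\cite{MW}, and a final diagonalization
over the modulus.

We keep from~\cite{KKVZ} the idea of applying a code to a canonically labeled graph,
but we avoid all of this analysis. The strategy is as follows.
\begin{itemize}
\item
In place of one code, we take $(1-o(1))N$ disjoint codes and regard them as colors.
A graph receives the color of its canonical form. The average color then has probability
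$(1+o(1))/N$, \emph{however the canonical form is distributed}.
\item
If most flips leave the canonical labeling unchanged, then the adversary can reach most colors.
Hence some color is both rare and reachable.
\item
To obtain such a labeling, we fix a set $S$ of $O(n\log n)$ pairs and choose the copy of the graph
whose restriction to $S$ comes first in a suitable order. This rule does not see
a flip that lands outside~$S$.
\end{itemize}

The tools are classical. The coloring in Lemma~\ref{lem:color} is a form of the
Kabatyanskii--Panchenko theorem (see~\cite{Ostergard} for the coloring formulation), and we claim no
novelty for it. Its proof, included for completeness, combines Hamming syndromes with a
construction of Blokhuis and Lam~\cite{BL}. Claim~\ref{cl:rigid} adapts the standard
first-moment proof that almost all graphs are asymmetric, a fact due to Erd\H{o}s and R\'enyi~\cite{ER}.
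Selecting the first element of a set in a random order is the idea behind min-wise
hashing~\cite{Broder}, and the stability we need is akin to the average sensitivity
studied by Varma and Yoshida~\cite{VY}.

\begin{remark}
The paper~\cite{KKVZ} also has a second theorem, on properties determined by the degree
sequence, which we do not treat. It further notes that its property is no harder to recognize than
the underlying code and is expressible through iterated degrees. These features are not part of
Theorem~\ref{thm:main}, but Remark~\ref{rem:efficient} obtains them from a variant of our argument.
\end{remark}

\section{Preliminaries}

Throughout, $n$ is sufficiently large, and a \emph{pair} is a two-element subset of $[n]$.
We identify a graph on $[n]$ with its edge set, and also with a word in $\{0,1\}^N$ whose
coordinates are indexed by the pairs. Two words are \emph{neighbors} if they differ in exactly one
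coordinate. Thus the neighbors of a graph $G$ are the graphs $G\oplus e$ obtained by flipping a pair~$e$.
A permutation $\pi$ of $[n]$ acts on pairs and on graphs, and $\pi(G\oplus e)=\pi G\oplus\pi e$.

\begin{lemma}\label{lem:color}
There is a coloring $\chi$ of $\{0,1\}^N$ with $m=(1-o(1))N$ colors
in which every word has a neighbor of every color.
\end{lemma}

\begin{proof}
Let $q=2^\ell$ satisfy $N^{2/3}\le q<2N^{2/3}$, let $p$ be the largest prime with
$(p+1)q\le N$, and let $t=\lfloor q/p\rfloor$. Both $N/q$ and $q/p$ tend to infinity.
Hence $p\sim N/q$ by the prime number theorem, and $t\sim q/p$.
The colors are the elements of the group $Z=\ZZ_p^2\times\ZZ_t$, so $m=p^2t\sim N$.
The plane $\ZZ_p^2$ is the union of its $p+1$ lines through the origin. Therefore $Z$ is the union of
subgroups $Z_0,\ldots,Z_p$, each of order $pt\le q$.

Index the coordinates of $y\in\{0,1\}^q$ by the vectors $a\in\ZZ_2^\ell$, and set $h(y)=\sum_a y_a\,a$.
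Flipping coordinate $a$ adds $a$ to $h(y)$, so $h$ takes all $q$ values on the neighbors of any word.
Composing $h$ with an arbitrary surjection onto $Z_j$, we get a map $h_j\colon\{0,1\}^q\to Z_j$ that
takes all values in $Z_j$ on the neighbors of any word.

Let $x^0,\ldots,x^p$ be the first $p+1$ consecutive blocks of length $q$ in $x\in\{0,1\}^N$, and define
$$
\chi(x)=h_0(x^0)+\cdots+h_p(x^p).
$$
Given a color $c$, choose $j$ with $c-\chi(x)\in Z_j$. One flip in block $j$ changes
$h_j(x^j)$ to $h_j(x^j)+c-\chi(x)\in Z_j$, and so changes the color to~$c$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The property}

A \emph{canonical labeling} assigns a permutation $\pi_G$ to each graph $G$ on $[n]$ in such a way that
the graph $G^*=\pi_GG$ depends only on the isomorphism class of $G$.
We call a pair $e$ \emph{unstable for $G$} if $\pi_{G\oplus e}\ne\pi_G$.
Let $\re$ denote a uniformly random pair, independent of~$\rg$.

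\begin{lemma}\label{lem:stable}
There is a canonical labeling for which $\re$ is unstable for $\rg$ with probability
at most $\eps$, where $\eps=O((\log n)/n)$.
\end{lemma}

With this labeling and the coloring $\chi$ of Lemma~\ref{lem:color}, define for each color $c$
$$
A_c=\{G:\chi(G^*)=c\}.
$$
These $m$ sets are pairwise disjoint and isomorphism invariant. We prove Lemma~\ref{lem:stable}
in Subsection~\ref{ss:stable}, and show in Subsection~\ref{ss:finish} that one of the sets $A_c$
is the desired property.

\subsection{A stable canonical labeling}\label{ss:stable}

Let $k=\lceil8\log_2n\rceil+1$, and let $S$ be the set of all pairs that meet $[k]$.
Then $|S|\le kn$, and every vertex lies in at least $k$ pairs from $S$.
The \emph{trace} of a graph $G$ is $T(G)=G\cap S$. We call $G$ \emph{$S$-rigid} if
$T(\pi G)\ne T(G)$ for every permutation $\pi$ other than the identity.

\begin{claim}\label{cl:rigid}
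$\rg$ is $S$-rigid with probability at least $1-2/n^2$.
\end{claim}

\begin{proof}
Fix a permutation $\pi$ that moves exactly $j\ge2$ vertices. If $\pi v\ne v$, then $\pi$ moves every pair
containing $v$, except possibly $\{v,\pi v\}$. Hence $\pi$ moves at least
$j(k-1)/2\ge4j\log_2n$ pairs $e\in S$.

Let $x_e$ be the indicator of the event $e\in\rg$. If $T(\pi\rg)=T(\rg)$, then each of these pairs gives an equation
$x_e=x_{\pi^{-1}e}$ between two distinct variables. Reveal the variables in a fixed order.
Each equation prescribes the value of the later of its two variables, and no variable occurs in more than
two equations. So at least $2j\log_2n$ variables have their values prescribed by earlier ones, and
$\prob{T(\pi\rg)=T(\rg)}\le n^{-2j}$.

At most $n^j$ permutations move exactly $j$ vertices. By the union bound, $\rg$ fails to be $S$-rigid
with probability at most $\sum_{j\ge2}n^{-j}\le2/n^2$.
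\end{proof}

Given a linear order $\preceq$ on the subsets of $S$, we say that $G$ is \emph{tie-free} if
exactly one permutation $\pi$ minimizes $T(\pi G)$.

\begin{claim}\label{cl:order}
For some order $\preceq$, the graph $\rg$ is tie-free with probability at least $1-2/n^2$.
\end{claim}

\begin{proof}
Fix $G$, and let $r(G)$ be the number of permutations $\pi$ for which $\pi G$ is $S$-rigid.
Such a $\pi$ shares the trace $T(\pi G)$ with no other permutation. Thus, among the at most $n!$ distinct
traces of copies of $G$, at least $r(G)$ arise from a single permutation.
In a uniformly random order, each of the distinct traces is equally likely to come first, so
$G$ is tie-free with probability at least $r(G)/n!$.

Since $\pi\rg$ is distributed as $\rg$ for every $\pi$, the mean of $r(\rg)/n!$ is
the probability that $\rg$ is $S$-rigid. By Claim~\ref{cl:rigid}, the required bound holds on average
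over all orders, and hence for one of them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Fix an order as in Claim~\ref{cl:order}. Among the graphs isomorphic to $G$, take those with the least
trace, and let $G^*$ be the lexicographically first of them. Let $\pi_G$ be any permutation with
$\pi_GG=G^*$. This is a canonical labeling.

Let $H=G\oplus e$, and suppose that
\begin{equation}\label{eq:three}
\pi_Ge\notin S,\qquad \pi_He\notin S,\qquad G\text{ is tie-free}.
\end{equation}
The first two conditions and the minimality of $T(\pi_HH)$ give
$$
T(\pi_HG)=T(\pi_HH)\preceq T(\pi_GH)=T(\pi_GG).
$$
So $\pi_H$ also minimizes the trace of $G$, and the third condition yields $\pi_H=\pi_G$.

Now take $(G,e)=(\rg,\re)$. The first condition in \eqref{eq:three} fails with probability $|S|/N$,
since $\re$ is uniform and independent of $\rg$. The second fails with the same probability, since
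$(\rg\oplus\re,\re)$ is distributed as $(\rg,\re)$. The third fails with probability at most $2/n^2$.
The lemma follows with $\eps=2kn/N+2/n^2$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{ss:finish}

Say that $G$ \emph{misses} a color $c$ if no neighbor of $G$ lies in $A_c$.
By Lemma~\ref{lem:color}, for every color $c$ there is a pair $e_c$ with
$\chi(G^*\oplus\pi_Ge_c)=c$, and different colors have different pairs.
Unless $e_c$ is unstable for $G$, we have
$$
(G\oplus e_c)^*=\pi_G(G\oplus e_c)=G^*\oplus\pi_Ge_c,
$$
and so $G\oplus e_c\in A_c$. Thus the number of colors that $G$ misses is at most the number of pairs
unstable for $G$. Taking expectations and using Lemma~\ref{lem:stable}, we obtain
$$
\sum_c\prob{\rg\text{ misses }c}\le\eps N.
$$

Discard the colors that $\rg$ misses with probability greater than $\sqrt\eps$.
At least $m-\sqrt\eps N$ colors remain. Since the sets $A_c$ are disjoint, some remaining color $c$ satisfies
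$$
\prob{\rg\in A_c}\le\frac1{m-\sqrt\eps N}=\frac{2+o(1)}{n^2}.
$$
As $c$ was not discarded, $\rg$ has a neighbor in $A_c$ with probability at least $1-\sqrt\eps=1-o(1)$.
Choosing such a set $A_c$ for each large $n$ defines an isomorphism invariant anti-stochastic property.
The matching lower bound on its probability is~\eqref{eq:lower}. \qed

\section{Conclusion and further questions}

The proof asks only one thing of the canonical labeling, that most flips preserve it, and it uses
little about the distribution of $\rg$. We record two variations, neither of which is needed for
Theorem~\ref{thm:main}.

\begin{remark}\label{rem:efficient}
The order in Claim~\ref{cl:order} is not explicit. At the price of quoting one more theorem,
Subsection~\ref{ss:stable} can be replaced by an efficient construction.
Let $s=\lfloor3\log_2n\rfloor$. Let $\cK$ consist of the graphs whose sorted degrees satisfy
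$d_1>\cdots>d_s>d_{s+1}$ and in which the $s$ \emph{leading} vertices, those of degrees $d_1,\ldots,d_s$,
separate the rest: no two other vertices have the same set of leading neighbors.
Babai, Erd\H{o}s, and Selkow~\cite{BES} proved that $\rg\in\cK$ whp.
For $G\in\cK$, let $\pi_G$ number the leading vertices by decreasing degree, and then the others
by the lexicographic order of their adjacencies to the leading vertices.

Suppose that $G$ and $H=G\oplus e$ lie in $\cK$ and that $e$ contains no leading vertex of either graph.
Every vertex that is leading in $G$ or in $H$ then has the same neighborhood in both graphs.
Hence the two lists of leading vertices coincide, and $\pi_H=\pi_G$.
By the symmetry used in Lemma~\ref{lem:stable}, the supposition fails for $(\rg,\re)$ with probability at most
$2\prob{\rg\notin\cK}+2sn/N=o(1)$. Subsection~\ref{ss:finish} now applies to the sets
$A_c=\{G\in\cK:\chi(G^*)=c\}$, provided that $e$ is also counted as unstable whenever $G$ or $G\oplus e$
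lies outside~$\cK$.

The resulting property has the optimal probability, and it is recognizable in polynomial time given
the $O(\log n)$ bits that specify $c$. Moreover, two rounds of degree refinement distinguish all vertices
of a graph in $\cK$, so three rounds determine the graph up to isomorphism.
The property is therefore expressible by 3-iterated degrees, where~\cite{KKVZ} uses 4-iterated degrees.
\end{remark}

\begin{remark}
The authors of~\cite{KKVZ} ask about other edge probabilities. Theorem~\ref{thm:main} holds,
with the same optimal constant~2, for the binomial random graph with any fixed edge probability
$\alpha\in(0,1)$. Let $\beta=\max\{\alpha,1-\alpha\}$. In Claim~\ref{cl:rigid}, a variable takes
a prescribed value with probability at most $\beta$, so we set $k=\lceil8\log_{1/\beta}n\rceil+1$.
Claim~\ref{cl:order} is unchanged. A flip multiplies the probability of a graph by at most $\beta/(1-\beta)$,
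so the second condition in \eqref{eq:three} fails with probability $O(|S|/N)$.
Subsection~\ref{ss:finish} then gives the upper bound. For the lower bound, note that
the random graph has $(\alpha+o(1))N$ edges whp, and hence so does the adversary's output $H$.
The probability of the radius-1 ball around such a graph $H$ is the probability of $H$ multiplied by
$$
1+|H|\,\frac{1-\alpha}{\alpha}+(N-|H|)\,\frac{\alpha}{1-\alpha}=(1+o(1))N,
$$
and \eqref{eq:lower} follows as before.
\end{remark}

Our argument leaves two natural questions. The color $c$ is found by averaging;
can a suitable color be named explicitly in Remark~\ref{rem:efficient}?
Also, the adversary is allowed to fail on a vanishing fraction of graphs.
Is there an isomorphism invariant property of probability $(2+o(1))/n^2$ that is within one flip of
\emph{every} graph?

\end{document}
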